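\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exmp}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Exact survival criteria for frog models]
{Necessary and sufficient conditions for the survival of nonhomogeneous random walk systems on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the frog model of Bertacchi, Machado and Zucca, in which the particle at
$n\ge0$, once activated, survives each step with probability $p_n$ and jumps to the left with
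probability $l_n$. We characterize infinite activation, global survival and local survival for
arbitrary sequences $\{l_n\}$ and $\{p_n\}$, with no monotonicity or regularity assumption.
The test for infinite activation is a series whose terms are computed by a finite recursion. It comes
from a comparison, with universal constants, between the system and percolation on a binary tree.
We show that the known block condition for survival is not necessary, and we find its optimal converse.
For particles on the whole line in an i.i.d.\ environment we obtain an exact criterion in closed form.
It settles the critical line of the frog model with random survival parameter, and it shows that the
system may survive on $\Z$ although it dies out on both half-lines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Place one particle at each site of $\N=\{0,1,\dots\}$. Initially only the particle at $0$ is active,
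and any other particle becomes active when its site is first visited. From then on the particle from $n$
does the following at each step: it dies with probability $1-p_n$, moves one unit to the left with
probability $p_nl_n$, and moves one unit to the right with probability $p_n(1-l_n)$.
Here $l_n\in(0,1)$, $p_n\in[0,1]$ and $p_0>0$.

Let $B_\infty$ be the event that every particle is activated, and $L_0$ the event that the origin
receives infinitely many visits. There is \emph{infinite activation} if $\pr(B_\infty)>0$, and
\emph{local survival} if $\pr(L_0)>0$. There is \emph{global survival} if, with positive probability,
living active particles are present at all times. The problem is to decide from
$\{l_n\}$ and $\{p_n\}$ which of these properties hold.

This model was introduced by Bertacchi, Machado and Zucca \cite{BMZ}. They characterized local
survival for immortal particles ($p_n\equiv1$) drifting to the right. For left drift and for mortal
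particles they gave separate sufficient conditions for survival and for extinction.
Rosenberg \cite{Ro} then found a necessary and sufficient condition for immortal particles with left drift,
assuming that $\{l_n\}$ is nonincreasing. The activation mechanism is a heterogeneous firework
process, for which sufficient conditions are given in \cite{JMZ,BZ,BZ2}. The homogeneous firework
process on $\N$ is solved in \cite{JMZ}. Particles on the whole line and random environments,
both discussed at the end of \cite{BMZ}, are studied in \cite{CM,CMR1,CMR2}. These papers find the critical exponent,
but on the critical line the conditions for survival and extinction in \cite{CMR2} differ by a factor of four.

We use the construction of \cite{BMZ}. Attach to each site $i$ an independent killed random walk,
which its particle follows if it is ever activated. Let $D_i^+$ and $D_i^-$ be the largest displacements
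of this walk to the right and to the left. First-step analysis (see \cite[Section 3.2]{BMZ}) gives
$\pr(D_i^+\ge k)=\rho_i^k$ and $\pr(D_i^-\ge k)=\lambda_i^k$, where
\begin{equation}\label{eq:rho}
\rho_i=\frac{2p_i(1-l_i)}{1+\sqrt{1-4p_i^2l_i(1-l_i)}},\qquad
\lambda_i=\frac{2p_il_i}{1+\sqrt{1-4p_i^2l_i(1-l_i)}}.
\end{equation}
For an interval of integers $I=[m,n]$ with $1\le m\le n$, put
\begin{equation}\label{eq:q}
Q_I=\{i+D_i^+<n\text{ for all }i<m\},\qquad
q(I)=q(m,n)=\pr(Q_I)=\prod_{i=0}^{m-1}(1-\rho_i^{\,n-i}).
\end{equation}
Both $Q_I$ and $q(I)$ increase with $I$. Write $U_n=Q_{[n,n]}$, $u_n=q(n,n)$ and
$E_S=\bigcup_{n\in S}U_n$. Activation stops at the first $n$ for which $U_n$ occurs, so
$B_\infty=\bigcap_{n\ge1}U_n^c$.

The paper is organized as follows. Section~\ref{sec:immortal} contains the main results.
Theorem~\ref{th:compare} computes $\pr(E_I)$ within a factor $14$, uniformly in the interval and in the
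parameters, and Theorem~\ref{th:main} characterizes infinite activation. Corollary~\ref{cor:first} gives a
class of nonmonotone sequences for which the test reduces to Rosenberg's series. Theorem~\ref{th:gauge} shows
exactly how far the block condition of \cite{BMZ} is from being necessary.
Section~\ref{sec:mortal} characterizes global and local survival for all $\{l_n\}$ and $\{p_n\}$.
Section~\ref{sec:line} solves the problem on $\Z$ in an i.i.d.\ environment (Theorem~\ref{th:line}).
Some comments are collected in Section~\ref{sec:final}, and the proofs are in Section~\ref{sec:proofs}.

Several ideas behind the proofs are classical. The link between capacity and hitting probabilities
is due to Kahane \cite{Ka} for random coverings, to Lyons \cite{Ly} for percolation on trees, and to
Benjamini, Pemantle and Peres \cite{BPP} for Markov chains. In fact $1/q$ is the Martin kernel of the chain
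of sites at which $U_n$ occurs. Comparisons of random sets with tree percolation appear in \cite{Pe}, and
Wiener tests for Markov chains in \cite{La}. The new step on the half-line is a tree, built from the parameters,
for which the comparison holds without any regularity of the kernel.

\section{Immortal particles}\label{sec:immortal}

Let $p_n\equiv1$. If some $l_n\le1/2$ there is infinite activation, and local survival is decided in
\cite[Section 2]{BMZ}. There remains the \emph{left drift} case, $l_n>1/2$ for all $n$. In this case
$\rho_n=(1-l_n)/l_n$ is an arbitrary sequence in $(0,1)$, and $L_0=B_\infty$ almost surely
\cite[Theorem 2.1]{BMZ}. So that they also serve for mortal particles, we state the results under the
sole hypothesis
\begin{equation}\label{eq:H}
\rho_0>0\quad\text{and}\quad\rho_n<1\ \text{ for all }n.\tag{H}
\end{equation}

We split every interval $I=[m,n]$ with $m<n$ into two \emph{children}
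\begin{equation}\label{eq:split}
I'=[m,c-1],\quad I''=[c,n],\qquad c=\min\{j\in[m+1,n]\colon q(m,j)\ge q(j,n)\}.
\end{equation}
The minimum exists because $j=n$ qualifies. Define $\kappa(I)$ by
\begin{equation}\label{eq:kappa}
\kappa(\{n\})=u_n,\qquad
\kappa(I)=\kappa(I')+\kappa(I'')-\frac{\kappa(I')\,\kappa(I'')}{q(I)}.
\end{equation}
Thus $\kappa(I)$ is obtained from the products \eqref{eq:q} in $|I|-1$ steps.

\begin{teo}\label{th:compare}
Assume \eqref{eq:H}. For every finite interval $I\subset[1,\infty)$,
\[
\tfrac1{14}\,\kappa(I)\le\pr(E_I)\le\kappa(I).
\]
\end{teo}

Since $q(m,n)\to1$ as $n\to\infty$, we can divide $[1,\infty)$ into finite blocks by setting
\[
a_0=1,\qquad a_{k+1}=\min\{n>a_k\colon q(a_k,n)\ge1/2\},\qquad I_k=[a_k,a_{k+1}-1].
\]

\begin{teo}\label{th:main}
Assume \eqref{eq:H}. The following are equivalent:
\begin{enumerate}
\item $\pr(B_\infty)>0$;
\item almost surely only finitely many of the events $U_n$ occur;
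\item $\sum_k\kappa(I_k)<\infty$;
\item $\sup_n\kappa([1,n])<1$.
\end{enumerate}
For immortal particles with left drift, each of them is equivalent to local survival.
\end{teo}

Rosenberg's theorem \cite[Theorem 1.1]{Ro}, for one particle per site, says the following: if $p_n\equiv1$ and
$l_n>1/2$ is nonincreasing, then there is infinite activation if and only if $\sum_nu_n<\infty$.
The same series remains the correct test under quite large oscillations.

\begin{cor}\label{cor:first}
Assume \eqref{eq:H} and let $\eps_n=-\log\rho_n$. Suppose that $\eps_n\to0$ and
\[
\limsup_{m\to\infty}\ \Big(\sup_{j\ge m}\eps_j\Big)\log\frac1{\min_{j\le m}\eps_j}<\frac{\pi^2}6.
\]
Then there is infinite activation if and only if $\sum_nu_n<\infty$.
\end{cor}

The hypothesis holds, for instance, if $\xi_n^A\le\eps_n\le\xi_n$ for large $n$, where $A\geq 1$ and $\xi_n\downarrow0$.

\begin{exmp}
In the left drift case let $l_n=1/2+c_n/\log n$ for large $n$, where $\{c_n\}$ is positive and periodic with harmonic
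mean $\bar c$. Then $\eps_n\sim4c_n/\log n$. Since $-\int_0^\infty\log(1-e^{-x})\,dx=\pi^2/6$,
Riemann sums along each residue class give $-\log u_n\sim\frac{\pi^2}{24\bar c}\log n$. There is local survival if
$\bar c<\pi^2/24$, and local extinction if $\bar c>\pi^2/24$. For constant $c_n$ this is the threshold found in \cite{Ro}.
\end{exmp}

We now turn to the block condition. For a nondecreasing $\phi\colon(0,1]\to(0,\infty)$, consider the statement
\begin{equation}\label{eq:C}
\sum_k\phi\big(q(n_k+1,n_{k+1})\big)<\infty\quad\text{for some sequence }0\le n_0<n_1<\cdots.\tag{$C_\phi$}
\end{equation}
For $\phi(x)=x$ this is the sufficient condition for infinite activation of \cite[Proposition 2.5]{BMZ}.

\begin{teo}\label{th:gauge}
\begin{enumerate}
\item If $\int_0^1\phi(x)x^{-2}dx<\infty$, then under \eqref{eq:H} infinite activation implies \eqref{eq:C}.
However, some immortal system with left drift satisfies \eqref{eq:C} and has no infinite activation.
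\item If $\int_0^1\phi(x)x^{-2}dx=\infty$, then some immortal system with left drift has infinite activation
and does not satisfy \eqref{eq:C}.
\end{enumerate}
\end{teo}

Hence neither the condition of \cite{BMZ} nor $\sum_nu_n<\infty$ is necessary in general. The former
becomes necessary when $x$ is replaced by $x/\log^{1+\gamma}(e/x)$ with $\gamma>0$, but not with $\gamma=0$.
No choice of $\phi$ makes \eqref{eq:C} a characterization, which explains why Theorem~\ref{th:main} uses
nested blocks.

\section{Particles with geometrical lifespan}\label{sec:mortal}

Now $\{l_n\}$ and $\{p_n\}$ are arbitrary, with $p_0>0$. Mortal particles, immortal particles, empty sites
($p_n=0$) and both directions of drift may all be present. By \eqref{eq:rho}, hypothesis \eqref{eq:H} fails exactly
when $p_n=1$ and $l_n\le1/2$ for some $n$.

\subsection{Conditions for global survival and extinction}

\begin{teo}\label{th:global}
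There is infinite activation if and only if
\begin{equation}\label{eq:IA}
\text{either \eqref{eq:H} fails, or \eqref{eq:H} holds and }\sum_k\kappa(I_k)<\infty.
\end{equation}
There is global survival if and only if \eqref{eq:IA} holds or $p_n=1$ for some $n$.
\end{teo}

\subsection{Conditions for local survival and extinction}

\begin{teo}\label{th:local}
If $p_n=1$ and $l_n=1/2$ for some $n$, there is local survival. Otherwise there is local survival if and only
if \eqref{eq:IA} holds and $\sum_n\lambda_n^n=\infty$. In that case $L_0=B_\infty$ almost surely.
\end{teo}

The role of the series $\sum_n\lambda_n^n$ was already identified in \cite[Theorems 3.4 and 3.5]{BMZ}. What was
missing is the exact condition \eqref{eq:IA}.

\section{The whole line in random environment}\label{sec:line}

Let $(D_i^-,D_i^+)$, $i\in\Z$, be i.i.d.\ pairs with values in $(\N\cup\{\infty\})^2$. The two coordinates may depend
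on each other in any way. The origin is active, and each active site $i$ activates all sites of
$[i-D_i^-,i+D_i^+]$. Infinite activation now means that infinitely many sites are activated with positive probability.
This describes the frog model on $\Z$ with i.i.d.\ $(l_i,p_i)$, averaged over the environment.
It also covers the models of \cite{CM,CMR1,CMR2}, and the two-sided firework process ($D_i^-=D_i^+$) of \cite{RS}. Put
\[
t^\pm(n)=\pr(D_0^\pm\ge n),\qquad v_n^\pm=\prod_{j=1}^n(1-t^\pm(j)),\qquad
V_n^\pm=\sum_{j=0}^{n-1}v_j^\pm ,
\]
where $v_0^\pm=1$. By \cite[Theorem 2.1]{JMZ}, the system restricted to the right half-line has infinite activation
if and only if $\sum_nv_n^+<\infty$, and similarly on the left.

\begin{teo}\label{th:line}
There is infinite activation on $\Z$ if and only if
\begin{equation}\label{eq:line}
\sum_{n\ge1}\frac{n\,v_n^-v_n^+}{V_n^-V_n^+}<\infty.
\end{equation}
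\end{teo}

In particular, only the marginal laws of $D_0^-$ and $D_0^+$ matter.

\begin{cor}\label{cor:line}
Suppose that $t^-(1)<1$ and $t^+(1)<1$.
\begin{enumerate}
\item If $\limsup_nnt^-(n)<1$, there is infinite activation if and only if $\sum_nv_n^+<\infty$.
In particular there is none if also $\limsup_nnt^+(n)<1$.
\item Let $\theta\colon[1,\infty)\to[0,1]$ be nonincreasing, and suppose that
$\sum_n|t^\pm(n)-(1-\theta(n))/n|<\infty$ for both signs. Then there is no infinite activation on either
half-line, while on $\Z$ there is infinite activation if and only if $\int_1^\infty\theta(x)^2x^{-1}dx<\infty$.
\end{enumerate}
\end{cor}

It is known that $\liminf_nnt^+(n)>1$ gives infinite activation, since then $\sum_nv_n^+<\infty$. Thus part (1)
closes the gap in \cite{CMR2}: the constant in the survival condition of that paper is the sharp one.

\begin{exmp}\label{ex:beta}
In the model of \cite{CM} the sites carry i.i.d.\ numbers of particles, distributed as $\eta$ with $0<\E\eta<\infty$. The
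particles perform symmetric walks and have independent survival parameters with law $\mathrm{Beta}(\alpha,\beta)$.
It is proved in \cite{CM} that the system dies out for $\beta>1/2$ and survives for $\beta<1/2$. For $\beta=1/2$ it is
proved there to survive if $B(\alpha,1/2)<\sqrt2\,\E\eta$, where $B$ is the Beta function. The remaining cases with $\beta=1/2$
are as follows.
\begin{itemize}
\item If $B(\alpha,1/2)>\sqrt2\,\E\eta$, the system dies out almost surely.
\item If $B(\alpha,1/2)=\sqrt2\,\E\eta$, it survives with positive probability if and only if
$\E[\eta\eta'\log^+\min(\eta,\eta')]<\infty$, where $\eta'$ is an independent copy of $\eta$.
\end{itemize}
\end{exmp}

\section{Final remarks}\label{sec:final}

The proofs of Theorems~\ref{th:compare} and~\ref{th:main} do not use the geometric law of $D_i^+$. They hold for
every heterogeneous firework process with independent finite radii $D_i^+$ such that $0<u_n<1$ for all $n$,
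with $q(m,n)=\prod_{i<m}\pr(D_i^+<n-i)$. This allows other lifetime distributions, and independent numbers of particles
per site without the stochastic monotonicity assumed in \cite{Ro}.

Corollary~\ref{cor:line}(2) shows that the two half-lines can cooperate, and this bears on two statements in the literature.
First, as reported in \cite[Section 2.1]{CM}, where its proof is questioned, \cite[Proposition 3.1]{RS} asserts that
the two-sided and one-sided firework processes obey the same criterion. This fails for $t^\pm(n)=1/(n+1)$.
Second, it is remarked without proof in \cite[Section 4]{BMZ} that a mortal system on $\Z$ survives locally only if one
of its halves does. Take $\eta\equiv1$, $\beta=1/2$ and $B(\alpha,1/2)=\sqrt2$ in Example~\ref{ex:beta}. Both halves die out in almost
every environment, but on $\Z$ there is infinite activation. Since $\sum_nt^\pm(n)=\infty$, almost surely infinitely many
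of the walks on each side visit the origin. So there is local survival for a set of environments of positive probability.

We do not have a comparable criterion for arbitrary deterministic sequences indexed by all of $\Z$.

\section{Proofs}\label{sec:proofs}

We use two standard tools. Harris' inequality says that two decreasing events (or two increasing events) of independent
variables are positively correlated. The Kochen--Stone lemma \cite{KS} implies that if $\sum_k\pr(G_k)=\infty$ and
$\pr(G_j\cap G_k)\le C\,\pr(G_j)\pr(G_k)$ whenever $|j-k|\ge2$, then $\pr(G_k\text{ i.o.})\ge1/C$.

For a finitely supported measure $\nu$ on the positive integers, let $|\nu|$ be its total mass and let
\[
\En(\nu)=\sum_{m,n}\frac{\nu(m)\nu(n)}{q(m\wedge n,m\vee n)}.
\]

\begin{lem}\label{lem:second}
Assume \eqref{eq:H}. If $\nu\ne0$ is supported in $S$, then $\pr(E_S)\ge|\nu|^2/\En(\nu)$.
\end{lem}

\begin{proof}
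For $m\le n$,
\begin{equation}\label{eq:two}
\pr(U_m\cap U_n)=u_m\prod_{i=m}^{n-1}\pr(D_i^+<n-i)=\frac{u_mu_n}{q(m,n)}.
\end{equation}
Hence $X=\sum_n\nu(n)\mathbf 1_{U_n}/u_n$ has $\E X=|\nu|$ and $\E X^2=\En(\nu)$. By the Cauchy--Schwarz inequality,
$\pr(X>0)\ge(\E X)^2/\E X^2$.
\end{proof}

Iterating \eqref{eq:split} from $I$ produces a binary tree $T$ of intervals, with root $I$ and with the singletons as leaves.
Let $J_{m,n}$ be the smallest node containing $m$ and $n$, and put
$\En_T(\nu)=\sum_{m,n}\nu(m)\nu(n)/q(J_{m,n})$. The next lemma is the reason for the choice of $c$ in \eqref{eq:split}.

\begin{lem}\label{lem:energy}
For every measure $\nu$ on $I$ we have $\En(\nu)\le7\,\En_T(\nu)$.
\end{lem}

\begin{proof}
In the notation of \eqref{eq:split},
\begin{equation}\label{eq:balance}
q(I'')\le q(I'\cup\{c\}),\qquad q(I')\le q(I''\cup\{c-1\}).
\end{equation}
The first inequality holds by the definition of $c$. The second holds by minimality of $c$ if $c-1>m$, and by
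monotonicity of $q$ if $c-1=m$. The same inequalities hold for the children of every node.

Fix $x>0$. Let $C_1,C_2,\dots$ be the maximal nodes with $q\le x$, listed from left to right. They are disjoint, and
$q(J_{m,n})\le x$ if and only if $m$ and $n$ lie in the same $C_i$.

We claim that an interval $K\subset I$ with $q(K)\le x$ is covered by at most four consecutive $C_i$.
Each $n\in K$ has $u_n\le x$, so it lies in some $C_i$. If $K$ met five of them, it would contain three adjacent ones,
$C_{i-1},C_i,C_{i+1}$. By \eqref{eq:balance}, the sibling of $C_i$ has $q\le q(K)\le x$. The parent of $C_i$ has $q>x$
by maximality. So the sibling is maximal too, and it must be $C_{i-1}$ or $C_{i+1}$. But then the parent
is contained in $K$ and has $q\le x$, a contradiction.

The claim gives
\begin{align*}
\sum_{m,n}\nu(m)\nu(n)\mathbf 1\{q(m\wedge n,m\vee n)\le x\}
&\le\sum_{|i-j|\le3}\nu(C_i)\nu(C_j)\le7\sum_i\nu(C_i)^2\\
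&=7\sum_{m,n}\nu(m)\nu(n)\mathbf 1\{q(J_{m,n})\le x\}.
\end{align*}
Integrate over $x\in(0,\infty)$ against $x^{-2}dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compare}]
\emph{Upper bound.} The function $F_I(x,y)=x+y-xy/q(I)$ maps $[0,q(I)]^2$ into $[0,q(I)]$ and is nondecreasing in each
variable there. By induction, $0\le\kappa(I)\le q(I)$. Conditionally on $Q_I$ the variables $D_i^+$ are still independent.
The events $E_{I'}$ and $E_{I''}$ are decreasing and contained in $Q_I$, so Harris' inequality gives
$\pr(E_{I'}\cap E_{I''})\ge\pr(E_{I'})\pr(E_{I''})/q(I)$. By induction on $|I|$,
\[
\pr(E_I)\le F_I\big(\pr(E_{I'}),\pr(E_{I''})\big)\le F_I\big(\kappa(I'),\kappa(I'')\big)=\kappa(I).
\]

\emph{Lower bound.} Open the nodes of $T$ independently. The root is open with probability $q(I)$, and a node $J$ with parent $P$
is open with probability $q(J)/q(P)$. Call a node \emph{connected} if it and all its ancestors are open. A node $J$
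is connected with probability $q(J)$. For $S\subset I$, let $\kappa_S(J)$ be the probability that some leaf in $S\cap J$ is connected.
Conditioning on $J$ being connected, we get
\[
\kappa_S(\{n\})=u_n\mathbf 1_S(n),\qquad\kappa_S(J)=F_J\big(\kappa_S(J'),\kappa_S(J'')\big).
\]
In particular $\kappa_I(I)=\kappa(I)$. We prove the more general bound
\begin{equation}\label{eq:subset}
\pr(E_S)\ge\kappa_S(I)/14\qquad(S\subset I).
\end{equation}

As in \cite{BPP}, we use the law of the leftmost connected leaf. Define measures $\nu_J$ on $S\cap J$ by
\[
\nu_{\{n\}}=\kappa_S(\{n\})\,\delta_n,\qquad \nu_J=\nu_{J'}+\gamma_J\nu_{J''},\qquad
\gamma_J=1-\kappa_S(J')/q(J).
\]
By induction $|\nu_J|=\kappa_S(J)$. Also $\En_T(\nu_J)\le2\kappa_S(J)$. This is clear for leaves, and the inductive step is
\begin{align*}
\En_T(\nu_J)&=\En_T(\nu_{J'})+\gamma_J^2\,\En_T(\nu_{J''})+2\gamma_J\frac{\kappa_S(J')\kappa_S(J'')}{q(J)}\\
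&\le2\kappa_S(J')+2\gamma_J\kappa_S(J'')\Big(\gamma_J+\frac{\kappa_S(J')}{q(J)}\Big)=2\kappa_S(J).
\end{align*}
Lemma~\ref{lem:energy} gives $\En(\nu_I)\le14\kappa_S(I)$, and Lemma~\ref{lem:second} gives \eqref{eq:subset}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
$(1)\Rightarrow(2)$. Each $D_i^+$ is finite almost surely, so $\{U_n\text{ i.o.}\}$ is a tail event up to a null set. It is disjoint
from $B_\infty$. By Kolmogorov's 0--1 law it has probability $0$.

$(2)\Leftrightarrow(3)$. By Theorem~\ref{th:compare}, (3) is equivalent to $\sum_k\pr(E_{I_k})<\infty$, which implies (2) by
the Borel--Cantelli lemma. Suppose instead that the series diverges. For $k\ge1$ let
\[
\widetilde E_k=\{\text{there is }n\in I_k\text{ such that }i+D_i^+<n\text{ for all }a_{k-1}\le i<n\}.
\]
Then $\widetilde E_k\cap Q_{[a_{k-1},a_k]}\subset E_{I_k}\subset\widetilde E_k$. The event $\widetilde E_k$ is independent
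of $\{D_i^+\colon i<a_{k-1}\}$, and these variables determine $Q_{[a_{k-1},a_k]}$ and each $E_{I_j}$ with $j\le k-2$.
Hence $\pr(\widetilde E_k)\le2\pr(E_{I_k})$, and
\[
\pr(E_{I_j}\cap E_{I_k})\le\pr(E_{I_j})\pr(\widetilde E_k)\le2\,\pr(E_{I_j})\pr(E_{I_k})\qquad(j\le k-2).
\]
By the Kochen--Stone lemma, (2) fails.

$(2)\Rightarrow(4)$. Choose $N$ with $\pr(E_{[N,\infty)})\le1/28$. Consider the percolation on the tree of $[1,n]$. By
\eqref{eq:subset}, with probability at least $1/2$ no leaf in $[N,\infty)$ is connected. A leaf $\{j\}$ is connected with
probability $u_j$, and $u_j<1$ because $\rho_0>0$. By Harris' inequality,
$1-\kappa([1,n])\ge\frac12\prod_{1\le j<N}(1-u_j)>0$ for every $n$.

$(4)\Rightarrow(1)$. By Theorem~\ref{th:compare},
$\pr(B_\infty)=1-\sup_n\pr(E_{[1,n]})\ge1-\sup_n\kappa([1,n])$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
It suffices to show that $\pr(E_{I_k})$ is comparable to $\sum_{n\in I_k}u_n$ for large $k$, and only the lower bound needs proof.
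Put $\underline\eps=\min_{j\le a_k}\eps_j$ and $\overline\eps=\sup_{j\ge a_k}\eps_j$. A union bound gives
$1-q(a_k,a_k+r)\le e^{-\underline\eps r}/\underline\eps$, so
$|I_k|\le1+\underline\eps^{-1}\log(2/\underline\eps)$. By hypothesis there is $\gamma<\pi^2/6$ such that
$|I_k|\le e^{\gamma/\overline\eps}$ for large $k$.

Let $g(x)=-\log(1-e^{-x})$ and choose $A$ with $\int_0^Ag>\gamma$. For $n\in I_k$, \eqref{eq:two} gives
$\pr(U_{n+r}\mid U_n)\le\prod_{j=1}^r(1-e^{-\overline\eps j})$. If $r\le A/\overline\eps$, this is at most $(1-e^{-A})^r$.
If $r>A/\overline\eps$ and $k$ is large, it is at most $\exp(-\overline\eps^{-1}\int_{\overline\eps}^Ag)\le1/|I_k|$.
So the measure $\nu(n)=u_n$ on $I_k$ satisfies $\En(\nu)\le2(e^A+1)|\nu|$, and Lemma~\ref{lem:second} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauge}(1)]
The first assertion is proved by a Frostman-type argument. Among the measures $\mu$ on $I_k$ with $\mu(J)\le\phi(q(J))$ for all intervals
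$J\subset I_k$, take one of largest mass. Every site then lies in an interval for which equality holds. A minimal cover of $I_k$
by such intervals covers each site at most twice. Shrinking these intervals gives a partition $\Pi_k$ of $I_k$ into intervals with
$\sum_{J\in\Pi_k}\phi(q(J))\le2|\mu|$.

For $m\in I_k$ and $x>0$, the interval $\{n\in I_k\colon n\ge m,\ q(m,n)\le x\}$ has mass at most $\phi(x\wedge1)$. Integrating against $x^{-2}dx$ gives
$\En(\mu)\le2K|\mu|$, where $K=\int_0^\infty\phi(x\wedge1)x^{-2}dx<\infty$. By Lemma~\ref{lem:second},
\[
\sum_{J\in\Pi_k}\phi(q(J))\le4K\,\pr(E_{I_k})\le4K\kappa(I_k).
\]
Summing over $k$ and using Theorem~\ref{th:main}, we see that infinite activation implies \eqref{eq:C}.

For the second assertion, note that $\phi(x)/x\le2\int_x^{2x}\phi(y)y^{-2}dy\to0$ as $x\to0$. Choose an increasing sequence $r_j\in(0,1)$
with $\phi(x)\le2^{-j}x$ for $x\le1-r_j$. Let $\rho_i=r_j$ for $m_j\le i<m_{j+1}$, where $m_0=0$. For $m_j<n\le m_{j+1}$ we have
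\[
0<\prod_{s\ge1}(1-r_j^s)\le u_n\le1-r_j .
\]
So we can choose the $m_j$ successively so that $1\le\sum_{m_j<n\le m_{j+1}}u_n\le2$. Then $\sum_n\phi(u_n)<\infty$, which is
\eqref{eq:C} with $n_k=k$. On the other hand $\sum_nu_n=\infty$, and $l_i=1/(1+\rho_i)$ is nonincreasing. By Rosenberg's theorem
there is no infinite activation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauge}(2)]
We construct $\rho_i\in(0,1)$ and take $l_i=1/(1+\rho_i)$. We may assume $\phi\le1$. Let
$c_0=\frac12\prod_{r\ge1}(1-e^{-\sqrt r})>0$.

\emph{A tree.} Put $N_0=1$, and for $j\ge1$ let $N_j$ be the least power of two with $1/N_j\le\phi(c_02^{-j})$.
Divergence of the integral gives $\sum_j2^j/N_j=\infty$. Consider the tree whose vertices at level $j$ are the words
$w=(w_1,\dots,w_j)$ with $0\le w_i<N_i/N_{i-1}$. By Lyons' theorem \cite{Ly}, percolation with parameter $1/2$ on a spherically
symmetric tree with level sizes $N_j$ has almost surely no infinite open path if $\sum_j2^j/N_j=\infty$. So for each $k\ge1$ there is $d_k$ such that,
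when vertices are open independently with probability $1/2$, an open path joins level $1$ to level $d_k$ with probability at most
$2^{-k}$. Fix also an integer $r_k$ with
\begin{equation}\label{eq:rk}
2N_{d_k}\sum_{r>r_k}(1-e^{-1})^{\lfloor\sqrt r\rfloor}\le2^{-k}.
\end{equation}

\emph{Targets and guards.} We place special sites in stages $k=1,2,\dots$. At stage $k$ write $d=d_k$, let $z$ be the last target
placed so far ($z=0$ if $k=1$), and let $M$ be a large integer. For $1\le j\le d$ and $w$ of level $j$, put
\[
\Lambda_j=M^{2(d-j)+1},\qquad x_w=z+M\Lambda_1+M\sum_{i\le j}w_i\Lambda_i,\qquad y_w=x_w-\Lambda_j .
\]
The sites $x_w$ with $w$ of level $d$ are the \emph{targets} of stage $k$, and they form a set $S_k$. The particle at $y_w$ is a \emph{guard}, and
we set $\rho_{y_w}=2^{-1/\Lambda_j}$. Its \emph{own} targets are those of $S_k$ whose words begin with $w$.

For large $M$ the sites $y_w$ are distinct and exceed $z$. As $M\to\infty$, the own targets of a guard of level $j$ lie to its right,
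at distances between $\Lambda_j$ and $(1+O(1/M))\Lambda_j$. All other targets of $S_k$ are at distance at least $M\Lambda_j/2$ from it.
Let $S_k^*$ be the set of sites within distance $r_k$ of $S_k$. We fix $M$ so large that also:
\begin{enumerate}
\item[(a)] with probability at least $1-2^{-k-1}$, no guard of stages $1,\dots,k$ reaches a target of $S_k$ which lies to its right and is not its own;
\item[(b)] $\pr(E_{S_k^*})\le2^{1-k}$, whatever the remaining $\rho_i$ are.
\end{enumerate}
Property (a) holds for large $M$ by a union bound. For (b), call $w$ open if its guard fails to reach some site within distance $r_k$ of its
own targets. These events are independent, and their probabilities tend to $1/2$ as $M\to\infty$. For large $M$, the event $E_{S_k^*}$ implies that an open path joins level $1$ to level $d$.

\emph{The other sites.} Let $s(i)$ be the first target greater than $i$. If $i$ is not the site of a guard, put
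$\rho_i=\exp(-(s(i)-i)^{-1/2})$. For a guard of level $j$ we have $s(i)-i=\Lambda_j$. Hence $\rho_i\ge\exp(-(s(i)-i)^{-1/2})$ for all $i$.

\emph{There is infinite activation.} Let $n$ be at distance $r\ge1$ from $\{0\}\cup\bigcup_kS_k$. Each of the $\lfloor\sqrt r\rfloor$ sites $i$
preceding $n$ has $s(i)-i\ge r$, so its walk reaches $n$ with probability at least $e^{-1}$. Thus $u_n\le(1-e^{-1})^{\lfloor\sqrt r\rfloor}$.
By \eqref{eq:rk}, the sum of $u_n$ over $n\notin\bigcup_kS_k^*$ is finite. Together with (b), this gives condition (2) of Theorem~\ref{th:main}.

\emph{Condition \eqref{eq:C} fails.} Let $s\le s'$ be targets, and let $j$ be the number of guards that own both. We bound
$q(s,s')=\prod_{i<s}(1-\rho_i^{s'-i})$ from below. Since $s(i)\le s'$ for $i<s$, the particles that are not guards contribute at least $2c_0$.
By (a), the guards that do not own $s'$ contribute at least $1/2$. A guard to the left of $s$ that owns $s'$ also owns $s$, and it contributes
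at least $1/2$. Therefore $q(s,s')\ge c_02^{-j}$.

Let $\mu$ be the sum of the uniform probability measures on the sets $S_k$. If $j\ge1$, then
$\mu([s,s'])\le1/N_j\le\phi(q(s,s'))$. If $j=0$, then $\phi(q(s,s'))\ge\phi(c_0)$. Applying this to the first and last target of an interval $J$, we get
\[
\phi(q(J))\ge\min\{\mu(J),\phi(c_0)\}.
\]
This is trivially true also when $J$ has no target. Since $\mu([n,\infty))=\infty$ for all $n$, every series in \eqref{eq:C} diverges.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:global} and~\ref{th:local}]
Since $\rho_0>0$, each particle is activated with positive probability, independently of its own walk. This gives infinite activation
if some $\rho_n=1$, global survival if some $p_n=1$, and local survival if some walk is recurrent.
Under \eqref{eq:H}, infinite activation is decided by Theorem~\ref{th:main}. If all $p_n<1$, all lifetimes are finite, so almost surely the system
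lives forever exactly on $B_\infty$.

If no walk is recurrent, each visits $0$ finitely often. Since the activated sites form an interval,
$L_0=B_\infty\cap\{D_n^-\ge n\text{ i.o.}\}$ almost surely. The events $\{D_n^-\ge n\}$ are independent and have probabilities $\lambda_n^n$.
So $\{D_n^-\ge n\text{ i.o.}\}$ has probability $1$ if $\sum_n\lambda_n^n=\infty$, and probability $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:line}]
If for one of the signs $t^\pm(1)=1$ or $\pr(D_0^\pm=\infty)>0$, then there is infinite activation and the terms of \eqref{eq:line} vanish or decay exponentially.
So assume that
\[
\delta=1-\max(t^-(1),t^+(1))>0,\qquad t(n)=t^-(n)+t^+(n)\to0 .
\]
Below, $m$, $n$ and $\ell$ are powers of two. Put $h(n)=n^2v_n^-v_n^+/(V_n^-V_n^+)$. Since $v_j^-v_j^+/(V_j^-V_j^+)$ is nonincreasing in $j$,
condition \eqref{eq:line} is equivalent to $\sum_kh(2^k)<\infty$. Note also that
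\begin{equation}\label{eq:decay}
v_n^-v_n^+\le e^{-(n-\ell)t(n)}\,v_\ell^-v_\ell^+\qquad(\ell\le n).
\end{equation}

\emph{Traps.} Call a finite interval $J$ a \emph{trap} if $[i-D_i^-,i+D_i^+]\subset J$ for all $i\in J$.
Let $\sigma(x,y)=\pr(D_0^-<x,\,D_0^+<y)$. An interval with $N$ sites is a trap with probability
$w_N=\prod_{j=1}^N\sigma(j,N+1-j)$. Take $n$ so large that $t(n)\le\delta/2$. For $j\ge1$ and $y\ge n$,
\[
1-t^-(j)\ge\sigma(j,y)\ge1-t^-(j)-t(n)\ge(1-t^-(j))\,e^{-2t(n)/\delta},
\]
and the symmetric bounds hold for $\sigma(y,j)$. If $x,y\ge n$, then $\sigma(x,y)\ge1-t(n)\ge e^{-2t(n)/\delta}$. Consequently
\begin{equation}\label{eq:w}
e^{-2Nt(n)/\delta}\,v_n^-v_n^+\le w_N\le v_n^-v_n^+\qquad(N\ge2n).
\end{equation}

For a finite interval $J$, let $\overline J$ be the set of sites eventually activated when all of $J$ is initially active. If $\overline J$ is finite,
it is the smallest trap containing $J$. The event $\{\overline J=[a,b]\}$ depends only on the pairs indexed by $[a,b]$.
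Given this event, $[a-r,b+s]$ is a trap exactly when the $r+s$ added sites satisfy the trap condition. So for $|J|\ge n$ and $r,s\ge0$,
\begin{equation}\label{eq:ext}
e^{-2(r+s)t(n)/\delta}\,v_r^-v_s^+\le\pr\big([a-r,b+s]\text{ is a trap}\ \big|\ \overline J=[a,b]\big)\le v_r^-v_s^+ .
\end{equation}

\emph{Convergence implies infinite activation.} For large $n$ let $J=[0,2n-1]$ and $g_n=\pr(|\overline J|<8n)$. Let $\ell\le n$ be the largest power
of two with $\ell t(n)\le1$. Let $X$ count the traps that contain $J$ and have at most $10n$ sites.
Summing \eqref{eq:ext} over $0\le r,s<\ell$, and using \eqref{eq:w}, we get
\[
g_n\,e^{-4/\delta}\,V_\ell^-V_\ell^+\le\E X\le100\,n^2v_n^-v_n^+ .
\]
Either $\ell=n$ or $\ell t(n)>1/2$. In both cases $(n-\ell)t(n)\ge(n/\ell-1)/2$. By \eqref{eq:decay},
$g_n\le100e^{4/\delta}(n/\ell)^2e^{-(n/\ell-1)/2}h(\ell)$. Thus, for large $k$,
\[
g_{2^k}\le100\,e^{4/\delta}\sum_{j=0}^k4^je^{-(2^j-1)/2}\,h(2^{k-j}),
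\]
and $\sum_kh(2^k)<\infty$ implies $\sum_kg_{2^k}<\infty$.

A trap that contains $0$ and has size in $[4n,8n)$ contains $[0,2n-1]$ or $[-2n+1,0]$. Such a trap therefore exists with probability at most $2g_n$.
By the Borel--Cantelli lemma, almost surely only finitely many traps contain $0$. If there were no infinite activation, then by translation
invariance every $\overline{\{i\}}$ would be finite almost surely. Then $\overline{[-N,N]}=\bigcup_{|i|\le N}\overline{\{i\}}$ would be a trap for every $N$,
a contradiction.

\emph{Divergence excludes infinite activation.} Call $n$ \emph{good} if $nt(n)\le6$. In particular $n=1$ is good. If $n$ is not good, \eqref{eq:decay} gives
$h(n)\le4e^{-3}h(n/2)\le h(n/2)/2$. Hence $\sum_kh(2^k)\le2\sum_{n\text{ good}}h(n)$, and the last sum diverges.

For large good $n$, let $Y$ count the traps $[a,b]$ with $-a,b\in[2n,3n)$, and let $G_n=\{Y>0\}$. On $G_n$, the interval $\overline{[-2n,2n]}$ is one
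of these traps and is contained in all the others. By \eqref{eq:w} and \eqref{eq:ext},
\[
e^{-72/\delta}\,n^2v_n^-v_n^+\le\E Y\le\pr(G_n)\,V_n^-V_n^+ .
\]
So $\pr(G_n)\ge e^{-72/\delta}h(n)$, and these probabilities have infinite sum.

Define $\widetilde G_n\supset G_n$ in the same way, but impose the trap condition only at sites with $|i|>n$. With probability at least
$(1-t(n))^{2n+1}\ge e^{-36}$ we have $\max(D_i^-,D_i^+)<n$ for all $|i|\le n$. This event is independent of $\widetilde G_n$, and together they imply $G_n$.
Thus $\pr(\widetilde G_n)\le e^{36}\pr(G_n)$. For $m\le n/4$ the event $G_m$ depends only on sites in $[-n,n]$, so
\[
\pr(G_m\cap G_n)\le\pr(G_m)\pr(\widetilde G_n)\le e^{36}\,\pr(G_m)\pr(G_n).
\]
By the Kochen--Stone lemma, with positive probability infinitely many $G_n$ occur, and then every site lies in a trap. The event that every site lies in a trap is translation
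invariant, so by ergodicity it has probability $1$. Hence $\overline{\{0\}}$ is finite almost surely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:line}]
We write $\asymp$ for equality up to positive constant factors.

(1) For some $\gamma\in(0,1)$ the positive sequence $j^\gamma v_j^-$ is eventually nondecreasing. Hence $v_j^-\le C(n/j)^\gamma v_n^-$ for $1\le j\le n$, and
$V_n^-\asymp nv_n^-$. So \eqref{eq:line} is equivalent to $\sum_nv_n^+/V_n^+<\infty$. Since $1+v_n^+/V_n^+=V_{n+1}^+/V_n^+$, this holds exactly when
$V_n^+$ is bounded. If $\limsup_nnt^+(n)<1$, then $v_n^+\ge cn^{-\gamma'}$ for some $c>0$ and $\gamma'<1$, and $V_n^+$ is unbounded.

(2) For $s\ge0$ put
\[
\vartheta(s)=\theta(e^s),\qquad y(s)=\exp\int_0^s\vartheta,\qquad Y(s)=1+\int_0^sy,\qquad z=y/Y .
\]
The hypothesis gives $v_n^\pm\asymp y(\log n)/n$ and $V_n^\pm\asymp Y(\log n)$. In particular $\sum_nv_n^\pm=\infty$, and \eqref{eq:line} is equivalent to
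$\int_0^\infty z^2<\infty$. Almost everywhere $z'=\vartheta z-z^2\le(\vartheta^2-z^2)/2$. Since $z(0)=1$ and $z\ge0$, this gives
$\int_0^\infty z^2\le2+\int_0^\infty\vartheta^2$. Conversely, $\vartheta\le1$ is nonincreasing, so
$y(s)=1+\int_0^s\vartheta y\ge\vartheta(s)Y(s)$, that is, $z\ge\vartheta$. Thus \eqref{eq:line} holds if and only if
$\int_0^\infty\vartheta^2=\int_1^\infty\theta(x)^2x^{-1}dx$ is finite.
\end{proof}

\begin{proof}[Proof of the claims in Example~\ref{ex:beta}]
A symmetric particle with survival parameter $p=1/\cosh x$ has $\rho=e^{-x}$. After this change of variable, the probability that one particle reaches distance $n$ on a given side is
\[
\tau_n=\frac1{B(\alpha,1/2)}\int_0^\infty e^{-nx}\,\frac{\sqrt{1+1/\cosh x}}{(\cosh x)^\alpha}\,dx
=\frac{\sqrt2}{B(\alpha,1/2)\,n}+O(n^{-3}).
\]
Let $m=\E\eta$. Then $t^\pm(n)=1-\E(1-\tau_n)^\eta\le m\tau_n$ and $t^\pm(1)<1$. The first claim follows from Corollary~\ref{cor:line}(1).

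In the critical case $\tau_n=1/(mn)+O(n^{-3})$, so
\[
t^\pm(n)=1-\E e^{-\eta/(mn)}+O(n^{-2})=\frac{1-\theta(n)}n+O(n^{-2}),\qquad
\theta(x)=\E\Big[\frac\eta m\,\psi\Big(\frac\eta{mx}\Big)\Big],
\]
where $\psi(u)=1-(1-e^{-u})/u$ and $\psi(0)=0$. The function $\psi$ increases from $0$ to $1$, and $\psi(u)\asymp u\wedge1$. So $\theta$ is nonincreasing with values in $[0,1]$, and
\[
\int_1^\infty\theta(x)^2\frac{dx}x\asymp
\E\Big[\eta\eta'\int_1^\infty\Big(\frac\eta x\wedge1\Big)\Big(\frac{\eta'}x\wedge1\Big)\frac{dx}x\Big]
\asymp\E\big[\eta\eta'\big(1+\log^+\min(\eta,\eta')\big)\big].
\]
The second claim follows from Corollary~\ref{cor:line}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPP} I.~Benjamini, R.~Pemantle and Y.~Peres, Martin capacity for Markov chains,
\emph{Ann. Probab.} \textbf{23} (1995), 1332--1346.

\bibitem{BMZ} D.~Bertacchi, F.~P.~Machado and F.~Zucca, Local and global survival for nonhomogeneous random walk systems on $\Z$,
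\emph{Adv. Appl. Probab.} \textbf{46} (2014), 256--278. Numbering as in arXiv:1201.3324.

\bibitem{BZ} D.~Bertacchi and F.~Zucca, Rumor processes in random environment on $\N$ and on Galton--Watson trees,
\emph{J. Stat. Phys.} \textbf{153} (2013), 486--511.

\bibitem{BZ2} D.~Bertacchi and F.~Zucca, Results on branching random walks and rumor processes via germ order, arXiv:2503.21768.

\bibitem{CM} G.~O.~de Carvalho and F.~P.~Machado, Frog model on $\Z$ with random survival parameter, arXiv:2503.09766.

\bibitem{CMR1} G.~O.~de Carvalho, F.~P.~Machado and J.~H.~Ram\'irez-Gonz\'alez, The frog model on $\Z$ with general random survival parameter,
arXiv:2512.10171.

\bibitem{CMR2} G.~O.~de Carvalho, F.~P.~Machado and J.~H.~Ram\'irez-Gonz\'alez, Extinction and survival in an interval-activation frog model on $\Z$
with random survival parameters and symmetric random walks, arXiv:2607.27082.

\bibitem{JMZ} V.~V.~Junior, F.~P.~Machado and M.~Zuluaga, Rumor processes on $\N$, \emph{J. Appl. Probab.} \textbf{48} (2011), 624--636.

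\bibitem{Ka} J.-P.~Kahane, Recouvrements al\'eatoires et th\'eorie du potentiel, \emph{Colloq. Math.} \textbf{60/61} (1990), 387--411.

\bibitem{KS} S.~Kochen and C.~Stone, A note on the Borel--Cantelli lemma, \emph{Illinois J. Math.} \textbf{8} (1964), 248--251.

\bibitem{La} J.~Lamperti, Wiener's test and Markov chains, \emph{J. Math. Anal. Appl.} \textbf{6} (1963), 58--66.

\bibitem{Ly} R.~Lyons, Random walks, capacity and percolation on trees, \emph{Ann. Probab.} \textbf{20} (1992), 2043--2088.

\bibitem{Pe} Y.~Peres, Intersection-equivalence of Brownian paths and certain branching processes,
\emph{Comm. Math. Phys.} \textbf{177} (1996), 417--434.

\bibitem{Ro} J.~Rosenberg, The nonhomogeneous frog model on $\Z$, \emph{J. Appl. Probab.} \textbf{55} (2018). Numbering as in arXiv:1707.07749.

\bibitem{RS} R.~Roy and K.~Saha, How fast do rumours spread?, \emph{J. Stat. Phys.} \textbf{191} (2024), article 130.

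\end{thebibliography}

\end{document}
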